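\documentclass[notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Gk}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\title{Generic stabilizers on orthogonal and symplectic Grassmannians of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group in any characteristic, and let $V$ be a self-dual irreducible $G$-module. Rizzoli found the generic stabilizers for $G$ on those varieties of totally singular subspaces of $V$ whose dimension is at most $\dim G$. We remove the restriction on the dimension. A generic stabilizer exists in all but six cases, two of which are new, and a semi-generic stabilizer always exists. We determine it for every variety of dimension greater than $\dim G$.
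\end{abstract}

\section{Introduction and statement of results}

Fix an algebraically closed field $K$ of characteristic $p$, with $p=\infty$ in characteristic zero. Let $G$ be a simple algebraic group over $K$, and let $V=V_G(\la)$ be a non-trivial self-dual irreducible module of dimension $d$. We call $V$ \emph{orthogonal} if it carries a non-degenerate invariant quadratic form, and \emph{symplectic} if it does not. For $1\le k\le d/2$, write $\Gk_k(V)$ for the variety of $k$-spaces of $V$ and $\Sk_k(V)$ for the subvariety of totally singular ones. If $V$ is orthogonal and $k=d/2$, the latter has two components. We consider these separately and label them $k'$ and $k''$, as in \cite{R}.

Stabilizers are taken in $G/Z(G)$. An action has a \emph{generic stabilizer} if the stabilizers of the points of some dense open subset are all conjugate, and a \emph{semi-generic stabilizer} if they are all isomorphic.

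In characteristic zero, Richardson \cite{Ri} proved that generic stabilizers exist for reductive groups acting on smooth affine varieties. This fails in positive characteristic. Guralnick and Lawther \cite{GL} determined the (semi-)generic stabilizers on $V$ and on all $\Gk_k(V)$, which includes $\Sk_1(V)$ for $V$ symplectic. Rizzoli \cite{R} treated $\Sk_k(V)$ under the hypothesis $\dim\Sk_k(V)\le\dim G$ and found four actions without a generic stabilizer. He left the varieties of larger dimension open, and we know of no later work on them. Our first result has no hypothesis on the dimension. We use Bourbaki's numbering, and work modulo Frobenius twists, graph automorphisms and exceptional isogenies.

\begin{thm}\label{T1}
For all $G$, $\la$, $p$ and $k$, the action of $G$ on $\Sk_k(V)$ has a semi-generic stabilizer. It fails to have a generic stabilizer if and only if $p=2$ and $(G,\la,k)$ is one of the following:
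\begin{enumerate}
\item[(i)] $(A_5,\la_3,2)$, $(D_6,\la_6,2)$, $(E_7,\la_7,2)$ or $(B_4,\la_4,8'')$;
\item[(ii)] $(B_4,\la_4,4)$ or $(B_5,\la_5,2)$.
\end{enumerate}
\end{thm}

The cases in (i) are those of \cite{R}. In the first case of (ii) the stabilizers are finite, and their conjugacy class varies with a cross-ratio.

The quadruple $(G,\la,p,k)$ is \emph{$ts$-small} if $\dim\Sk_k(V)\le\dim G$, and \emph{$ts$-large} otherwise. We denote its (semi-)generic stabilizer by $C_{\Sk_k(V)}$. We write $U_1$ for the additive group, and mark with $(*)$ a stabilizer that is only semi-generic.

\begin{thm}\label{T2}
A $ts$-large quadruple has trivial generic stabilizer unless it appears in Table~\ref{main}, in which case $C_{\Sk_k(V)}$ is as given there. In particular the generic stabilizer is trivial if $k=5$ or $k\ge7$.
\end{thm}

\begin{table}[ht]
\centering
\caption{The $ts$-large quadruples with non-trivial (semi-)generic stabilizer}\label{main}
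\begin{tabular}{cccccc}
\hline
$G$&$\la$&$p$&$k$&$C_{\Sk_k(V)}$&Ref\\ \hline
$A_2$&$\la_1+\la_2$&$\ne3$&$2,3$&$\Z_3$&\ref{A2}\\
$A_3$&$2\la_2$&$\ne2$&$1$&$\Z_2^4$&\ref{cartan}\\
$A_7$&$\la_4$&$\ne2$&$1$&$\Z_2^6$&\ref{cartan}\\
&&$2$&$1$&$\Z_2^3$&\ref{cartan}\\ \hline
$B_\ell$, $\ell\ge2$&$2\la_1$&$\ne2$&$1$&$\Z_2^{2\ell}$&\ref{cartan}\\
$B_2$&$\la_1+\la_2$&$5$&$1$&$\Z_2$&\cite{GL}\\
$B_4$&$\la_4$&$\ne2$&$4$&$\Z_2^4$&\ref{B44}\\
&&$2$&$4$&$\Z_2^2\ (*)$&\ref{B442}\\
&&$\ne2$&$6$&$\Z_2^2$&\ref{B46}\\
&&$2$&$6$&$\Z_2$&\ref{B46}\\
$B_5$&$\la_5$&$\ne2$&$2$&$\Z_2^2$&\ref{B5}\\
&&$2$&$2$&$U_1\ (*)$&\ref{B5}\\ \hline
$C_3$&$\la_3$&$\ne2$&$2$&$\Z_2^4$&\ref{C32}\\
$C_4$&$\la_3$&$3$&$1$&$\Z_2$&\cite{GL}\\
&$\la_4$&$\ne2$&$1$&$\Z_2^6$&\ref{cartan}\\ \hline
$D_\ell$, $\ell\ge4$&$2\la_1$&$\ne2$&$1$&$\Z_2^{2\ell-2}$&\ref{cartan}\\
$D_8$&$\la_8$&$\ne2$&$1$&$\Z_2^8$&\ref{cartan}\\
&&$2$&$1$&$\Z_2^4$&\ref{cartan}\\ \hline
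\end{tabular}
\end{table}

\begin{rem}
The quadruple $(C_3,\la_2,3,6)$ is $ts$-small, since $\dim\Sk_6(V)=21$, but it is missing from the tables of \cite{R}. Theorem~\ref{T1} requires it. Proposition~\ref{C36} shows that it has a dense orbit, with stabilizer $\Z_7.\Z_6$.
\end{rem}

Two of our methods come from \cite{GL}: comparing the dimension of a conjugacy class with the codimension of its fixed points, and localizing to a subvariety. The use of topological generation to bound eigenspaces comes from \cite{BGG1,BGG2}. The main new tool is Proposition~\ref{fix}, a bound for fixed points on $\Sk_k(V)$ which is uniform in $k$ and $p$. We make no computer calculations, but we use the tables of \cite{GL,La,Lue}.

Section~\ref{S2} contains this bound and the reduction to a list of modules. Section~\ref{S3} treats the quadruples with $k\ge2$ and trivial generic stabilizer, Section~\ref{S4} those with $k=1$, and Section~\ref{S5} the rest. The theorems are deduced in Section~\ref{S6}.

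\section{Preliminary results}\label{S2}

\subsection{Notation}

Let $T$ be a maximal torus of $G$, let $\Phi$ be the root system, and let $\ell$ be the rank. If $G$ is classical, $E$ is its natural module. We write $X$ for $\Sk_k(V)$, or for one of its two components. Put $\epsilon=1$ and $\rho_k=k/2$ if $V$ is orthogonal, and $\epsilon=-1$ and $\rho_k=0$ if $V$ is symplectic. Then
\[\dim X=N_k-\tfrac{\epsilon k}2,\qquad\text{where } N_k=k\left(d-\tfrac32k\right).\]

Call $g\in G$ \emph{prime} if it is semisimple of prime order modulo $Z(G)$, or unipotent of order $p$. For $p=\infty$ this includes every unipotent $g\ne1$. Call $g$ an \emph{involution} if it has order $2$ modulo $Z(G)$. We take the other semisimple prime elements to have odd order on $V$.

The \emph{list} $d_1\ge d_2\ge\cdots$ of $g$ consists of the dimensions of the eigenspaces $V_\gamma$ if $g$ is semisimple. If $g$ is unipotent, $d_i$ is the number of Jordan blocks of size at least $i$. Put
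\[m=d_1,\quad s=d-m,\quad \Sigma=\sum d_i^2,\quad c=\dim C_G(g),\quad \delta=\dim G-c,\quad f_k=\operatorname{codim}_XX^g .\]
The integer $\delta$ is even. The list of $g$ on $E$ is denoted by $(e_i)$. For $g\in T$, let $\Phi_g$ be the set of roots trivial on $g$. For unipotent classes, including the involution types $a_j,b_j,c_j$ when $p=2$, we refer to \cite{LS}.

For an involution $g$, put $\eta=1$ if $V$ is orthogonal and $(v,gv)=0$ for all $v$, and $\eta=0$ otherwise. Thus for $V$ orthogonal, $\eta=1$ means that $g^2=-1$ if $p\ne2$, and that $g$ has type $a$ if $p=2$. Evaluating on a pure tensor gives the following observation.

$(\dagger)$ If $p=2$, and $V$ has a non-degenerate summand which is a tensor product of symplectic planes with $g$ non-trivial on each, then $\eta=0$.

\subsection{Generic stabilizers}

A property holds for \emph{generic} $x$ if it holds on a dense open subset.

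\begin{lemma}\label{count}
For generic $x\in X$, every prime element of $G_x$ has $f_k\le\delta$. Moreover:
\begin{enumerate}
\item[(a)] if $f_k>\delta$ for all prime elements, the generic stabilizer is trivial;
\item[(b)] if $f_k\ge\delta$ for all prime elements, with equality only for involutions, then a generic point has as stabilizer a finite $2$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
As $g$ runs over $T$ and over representatives of the unipotent classes, only finitely many pairs $(X^g,C_G(g)^\circ)$ occur. Also $\dim G.X^g\le\delta+\dim X^g$. This gives the first claim and (a), since every non-central closed subgroup contains a prime element. In (b), the pairs $(g,x)$ with $g$ an involution fixing $x$ form a variety of dimension at most $\dim X$. So a generic stabilizer contains only finitely many prime elements, and all of them are involutions.
\end{proof}

\begin{lemma}\label{sub}
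Suppose that generic points of $X$ have finite stabilizer in $G$. Then any proper closed subgroup $H$ has trivial generic stabilizer modulo $Z(G)$.
\end{lemma}
\begin{proof}
No non-central conjugacy class of $G$ lies in $H$. Hence if $G_x$ is finite, $H_y$ is central for generic $y\in G.x$. The constructible set of points $y$ with $H_y$ non-central therefore contains no dense open subset of $X$.
\end{proof}

Whenever we use this lemma, $V$ is irreducible for $H$ and has the same type for both groups. For $p=2$, see \cite[Table 3]{R} and \cite{Ko}.

For $y\in Y\subseteq X$, the \emph{transporter} of $y$ is $\{g\in G:g.y\in Y\}$. The next lemma follows by considering the fibres of $G\times Y\to X$.

\begin{lemma}[{\cite[\S4.1]{GL}}]\label{loc}
Let $Y$ be irreducible, and suppose that the transporter of a generic $y\in Y$ has dimension $\dim G+\dim Y-\dim X$. Then the orbits meeting any dense open subset of $Y$ cover a dense open subset of $X$.
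\end{lemma}

A finite group of order $2$, or of order prime to $p$, has only finitely many conjugacy classes of embeddings in $G/Z(G)$. A semi-generic stabilizer of this kind is therefore generic.

\subsection{Fixed points}

Write $y_+=\max(y,0)$.

\begin{proposition}\label{fix}
Let $g$ be prime. There are real numbers $0\le x_i\le d_i/2$, with sum $k$, such that
\begin{equation}\label{e1}
f_k\ge N_k-\rho_k-\Psi(x),\qquad\text{where }\Psi(x)=\sum x_i\left(d_i-\tfrac32x_i\right).
\end{equation}
If $g$ is an involution, then also
\begin{equation}\label{e2}
f_k\ge ks-\tfrac1{12}(3k+2s-d+\eta)_+^2 .
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $g$ is semisimple, and index its list by the eigenvalues. The fixed spaces meeting each $V_\gamma$ in dimension $k_\gamma$ form a variety of dimension
\[\sum k_\gamma(d_\gamma-k_\gamma)-\tfrac12\sum k_\gamma k_{\gamma^{-1}}-\tfrac\epsilon2(k_1+k_{-1}).\]
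Put $x_\gamma=\frac12(k_\gamma+k_{\gamma^{-1}})$. Since $a^2+ab+b^2\ge\frac34(a+b)^2$, we obtain
\begin{equation}\label{e3}
f_k\ge N_k-\Psi(x)-\tfrac\epsilon2(k-k_1-k_{-1}),
\end{equation}
which gives \eqref{e1}.

Now let $g$ be unipotent, and let $\Gamma$ be $SO(V)$ or $Sp(V)$. Then $\dim C_\Gamma(g)=\frac12(\Sigma-\epsilon\,\xi(g))$, where $\xi(g)=d_1-d_2+d_3-\cdots$. There are two exceptions, both with $p=2$, in which $\xi(g)=d$ instead: $V$ orthogonal and $g$ not of type $a$, and $V$ symplectic and $g$ of type $a$.

For $W\in X^g$, let $g_0$ be the element induced in the classical group $\Gamma_0$ of $W^\perp/W$. If $g$ has type $a$, then $g_0$ has type $a$ or is trivial. By Lusztig's inequality \cite[Prop.~1.2]{Lu}, the points $W$ giving a prescribed class in the Levi factor $GL(W)\times\Gamma_0$ form a variety of dimension at most
\[\tfrac12\left(\dim C_\Gamma(g)-\dim C_{\Gamma_0}(g_0)-\dim C_{GL(W)}(g)\right).\]
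There are finitely many such classes. Fix one for which this variety has dimension $\dim X^g$, and let $(d_i-r_i)$ be the list of $g_0$.

Put $e=g-1$. Passing from $V$ to $V/W$ lowers $d_i$ by $r_i'=\dim (W\cap e^{i-1}V)/(W\cap e^iV)$. As $g$ is trivial on the layers of this filtration of $W$, we have $\dim C_{GL(W)}(g)\ge\sum r_i'^2$. Since $V/W$ is dual to $W^\perp$, the same argument applied to $W\le W^\perp$ gives $r_i=r_i'+r_i''$, where the $r_i''$ are non-negative integers and $\dim C_{GL(W)}(g)\ge\sum r_i''^2$. Now $2(r_i'^2+r_i''^2)=r_i^2+(r_i'-r_i'')^2$. With $x_i=r_i/2$ we obtain
\begin{equation}\label{e4}
\dim X^g\le\Psi(x)-\tfrac\epsilon4\left(\xi(g)-\xi(g_0)\right)-\tfrac18\#\{i:r_i\text{ is odd}\}.
\end{equation}
If $V$ is symplectic, then $\xi(g)-\xi(g_0)\le2k$. If $V$ is orthogonal, $p=2$ and $\eta=0$, then $\xi(g)-\xi(g_0)\ge2k$. In both cases $f_k\ge N_k-\Psi(x)$.

In the remaining cases $V$ is orthogonal and $\xi(g)-\xi(g_0)=r_1-r_2+r_3-\cdots$. For each odd $i$ with $t=r_{i+1}-r_i>0$, replace $x_i$ and $x_{i+1}$ by their mean. This preserves the constraints, and raises $\Psi$ by at least $\frac3{16}t^2$. For $t\ge2$ this is at least $t/4$. For $t=1$ the last term of \eqref{e4} supplies the difference. Hence $\dim X^g\le\Psi(x)$ for the new $x$, proving \eqref{e1}.

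Finally let $g$ be an involution, so that its list is $(m,s)$. Take $x$ as in \eqref{e3} or \eqref{e4}, without averaging, and put $y=x_2$. These two inequalities give
\[f_k\ge N_k-\Psi(x)-\eta y=ks-y(3k+2s-d+\eta-3y).\]
Minimizing over $y\ge0$ gives \eqref{e2}.
\end{proof}

For $j\le d/2$ define
\[\varphi_j(s)=\begin{cases}
\min\left\{js-\frac j2-\frac1{12}(3j+2s-d)_+^2,\ \frac14(s(d-s)-d)\right\}&\text{if }s\le d/2,\\[2pt]
\min\left\{\frac sdN_j-\frac j2,\ \frac d8(s-2)\right\}&\text{if }s\ge d/2.
\end{cases}\]
The two expressions agree at $s=d/2$, and $\varphi_j$ is increasing.

\begin{corollary}\label{bounds}
Let $g$ be prime, and suppose that its list has $n$ terms. Then:
\begin{enumerate}
\item[(a)] $f_k\ge\frac sdN_k-\rho_k$;
\item[(b)] $f_k\ge N_k-\rho_k-\frac16\left(\Sigma-(d-3k)^2/n\right)$;
\item[(c)] $f_k\ge\varphi_j(s)$ whenever $j\le k$.
\end{enumerate}
\end{corollary}
\begin{proof}
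The function $\psi(t)=t-\frac32t^2$ is concave and non-negative on $[0,\frac12]$. So
\[\Psi(x)\le m\sum d_i\psi(x_i/d_i)\le md\,\psi(k/d)=\tfrac mdN_k,\]
giving (a). For (b), apply the Cauchy--Schwarz inequality to $6\Psi(x)=\Sigma-\sum(d_i-3x_i)^2$. For $s\ge d/2$, part (c) follows from (a) by concavity in $k$.

For $s\le d/2$, put $y=\sum_{i\ge2}x_i$. Then $\sum_{i\ge2}x_i(d_i-\frac32x_i)\le y(s-\frac32y)$, so
\[f_k\ge x_1s+ym-3x_1y-\tfrac12(x_1+y).\]
The right side is affine in each variable. Its minimum on the region $0\le x_1\le m/2$, $0\le y\le s/2$, $x_1+y\ge j$ is therefore attained on the line $x_1+y=j$ or at a corner of the rectangle. These give the two terms of $\varphi_j(s)$.
\end{proof}

Evaluating $\varphi_2$, and recalling that $\delta$ is even, gives the following.

\begin{corollary}\label{crit}
Let $k\ge2$. Then $f_k>\delta$ in each of these cases:
\begin{enumerate}
\item[(i)] $d\ge13$ and $s\ge\delta\ge4$;
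\item[(ii)] $d\ge14$ and $s\ge\delta-2\ge4$;
\item[(iii)] $d\ge16$ and $(2-6/d)s-1>\delta$.
\end{enumerate}
The inequality in (iii) holds if $s\le d/2$ and $2s-4>\delta$.
\end{corollary}

\subsection{Eigenspaces}

\begin{lemma}\label{roots}
Let $\beta_1,\dots,\beta_j$ be strongly orthogonal roots. Suppose that $g\in T$ and no $\beta_i$ lies in $\Phi_g$, or that $g$ is unipotent and the closure of its class contains $\prod x_{\beta_i}(1)$. Then $2s$ is at least the number of weights of $V$, counted with multiplicity, that are not orthogonal to all the $\beta_i$.
\end{lemma}
\begin{proof}
By semicontinuity, we may take $g=\prod x_{\beta_i}(1)$ in the unipotent case. Let $h$ lie in the product of the subgroups $A_1$ defined by the $\beta_i$. The commutator $g^{-1}hgh^{-1}$ is trivial on $V_\gamma\cap hV_\gamma$, so its fixed space has codimension at most $2s$. Its trace in each $SL_2$ is a non-constant function of $h$. For suitable $h$ it is therefore conjugate to a generic element of $\prod\beta_i^\vee(K^*)$.
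\end{proof}

Up to conjugacy, every prime element satisfies the hypothesis for some single root.

Let $\alpha$ be the least number of conjugates of $g$ that generate a dense subgroup, over an uncountable extension of $K$. The eigenspaces of such conjugates meet trivially, so $s\ge d/\alpha$. For classical $G$, put $n=\dim E$ and $t=n-e_1$. We use the following bounds.
\begin{itemize}
\item $\alpha\le\max\{3,\lfloor n/t\rfloor+1\}$ for $SL_n$ ($n\ge3$), $Sp_n$ ($n\ge6$) and $SO_n$ ($n\ge7$, $n\ne8$), by \cite[Thm.~1.1]{Ge} and \cite[Thm.~4]{BGG2}.
\item For $Sp_4$, we have $\alpha\le5$ if $\delta=4$ and $\alpha\le3$ otherwise, by \cite[Thm.~4]{BGG2}.
\item $\alpha\le8$ for $SO_8$ by \cite[\S8]{GS}, and $\alpha\le5$ for exceptional groups by \cite[Thm.~7]{BGG1}.
\end{itemize}

\begin{lemma}\label{gen}
If $G$ is classical, $\ell\ge2$ and $G\ne D_4$, then $\alpha(\delta+1)\le3(|\Phi|+1)$.
\end{lemma}
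\begin{proof}
This is clear if $\alpha\le3$ or $G=Sp_4$. Otherwise $t\le n/3$ and $\alpha\le(n+t)/t$. For $SL_n$, $Sp_n$ and $SO_n$ respectively, $\delta$ is at most $t(2n-t-1)$, $tn$ and $t(n-1)-\binom t2$. So $\alpha(\delta+1)$ is at most $\frac43n(2n-1)$, $\frac43n(n+1)$ and $\max\{n(n+1),\frac98n^2\}$ respectively. Each of these is at most $3(|\Phi|+1)$.
\end{proof}

\subsection{List of modules}

The following is read off from \cite{Lue}, together with Steinberg's tensor product theorem.

\begin{lemma}\label{list}
Let $\ell\ge2$. Suppose that $d\le2|\Phi|+2$ if $G$ is classical, and that $d<3|\Phi|$ if $G$ is exceptional. Then $V$ is one of the following.
\begin{enumerate}
\item[(i)] A natural module, $(B_3,\la_3)$ or $(G_2,\la_1)$. These are $ts$-small for every $k$.
\item[(ii)] $(SO_n,2\la_1)$ with $n\ge5$ and $p\ne2$; $(C_\ell,\la_2)$ with $\ell\ge3$; or the non-trivial composition factor of $\Lie(G)$, where $p\ne2$ for $B_\ell,C_\ell,F_4$ and $p\ne3$ for $G_2$.
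\item[(iii)] $(A_5,\la_3)$, $(A_7,\la_4)$, $(B_\ell,\la_\ell)$ with $4\le\ell\le8$, $(C_4,\la_3)$, $(D_6,\la_6)$, $(D_8,\la_8)$, $(F_4,\la_4)$ or $(E_7,\la_7)$.
\item[(iv)] For $p\ne2$: $(B_2,\la_1+\la_2)$, $(B_3,2\la_3)$, $(C_3,\la_3)$, $(C_4,\la_4)$ or $(G_2,2\la_1)$. For $p=2$: $(C_5,\la_3)$ or $(D_4,\la_3+\la_4)$.
\item[(v)] The tensor product of $E$ with a non-trivial twist of $E$, where $G=C_\ell$. For $\ell=p=2$ the twist may involve the exceptional isogeny.
\end{enumerate}
\end{lemma}

\section{Quadruples with $k\ge2$ and trivial generic stabilizer}\label{S3}

In this section $k\ge2$ and $g$ is prime. By Lemma~\ref{count}, to obtain a trivial generic stabilizer it suffices to prove $f_k>\delta$.

\begin{proposition}\label{A1}
Let $G=A_1$ and $d\ge6$. Then $C_{\Sk_k(V)}=1$.
\end{proposition}
\begin{proof}
Here $\delta=2$. Weights have multiplicity one, so $s\ge\lfloor d/2\rfloor$ by Lemma~\ref{roots}. If $V$ is symplectic, Corollary~\ref{bounds}(a) gives $f_k\ge N_k/2>2$. If $d\ge9$, then $\varphi_2(s)>2$.

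Otherwise $V$ is $6\la_1$, or a twisted tensor product of $\la_1$ and $3\la_1$, or (for $p=2$) a twisted tensor product of three copies of $\la_1$. An involution has $\eta=0$, and \eqref{e2} gives $f_k>3$. Any other prime element has $s>d/2$, and Corollary~\ref{bounds}(a) gives $f_k>2$.
\end{proof}

\begin{proposition}\label{big}
Let $\ell\ge2$. Then $C_{\Sk_k(V)}=1$ if $V$ is not listed in Lemma~\ref{list}. The same holds for the modules in Lemma~\ref{list}(v), for $(B_3,2\la_3)$, $(B_8,\la_8)$ and $(C_5,\la_3)$, and for $(B_2,\la_1+\la_2)$ with $p\ne5$.
\end{proposition}
\begin{proof}
All these modules have $d\ge16$. As $s\ge d/\alpha$, Corollary~\ref{crit}(iii) applies if $2d-6>\alpha(\delta+1)$. For exceptional groups this follows from $\alpha\le5$ and $d\ge3|\Phi|$. For classical $G\ne D_4$ it follows from Lemma~\ref{gen}, unless $G=B_2$ and $d=16$. In that case $s\ge4$, and $s\ge6$ if $\delta>4$, so Corollary~\ref{crit}(iii) still applies.

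Let $G=D_4$, so that $\delta\le24$. By \cite{Lue}, either $d\ge104$, or $d\in\{56,64\}$ and $0$ is not a weight. In the first case $s\ge d/8\ge13$. In the second, each weight is orthogonal to at most half of the roots. Hence each root is orthogonal to at most half of the weights, and Lemma~\ref{roots} gives $s\ge14$. Corollary~\ref{crit}(iii) applies in both cases.
\end{proof}

\subsection{Infinite families}

\begin{proposition}\label{S2mod}
Let $G=SO_n$ and $\la=2\la_1$, with $n\ge5$ and $p\ne2$. Then $C_{\Sk_k(V)}=1$.
\end{proposition}
\begin{proof}
The module $V$ is obtained from $S^2E$ by removing one or two trivial factors, and $\dim S^2E=\dim G+n$. For semisimple $g$, let $\omega_\gamma$ be the number of eigenvalues on $E$ with square $\gamma$. For unipotent $g$, let $\omega_1$ be the number of odd Jordan blocks on $E$. Then $2c=\sum e_i^2-\omega_1$ and $2\dim(S^2E)_\gamma\le\sum e_i^2+\omega_\gamma$. Thus
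\[\dim(S^2E)_\gamma\le c+\tfrac12(\omega_1+\omega_\gamma).\]
This is at most $c+n-2$ unless $g$ is semisimple and $\gamma=1$. In that case it is at most $c+n$, and the trivial factors are removed from this eigenspace. Hence $s\ge\delta$ always, and Corollary~\ref{crit}(i) applies.
\end{proof}

\begin{proposition}\label{Cl}
Let $G=C_\ell$ and $\la=\la_2$, with $\ell\ge4$. Then $C_{\Sk_k(V)}=1$.
\end{proposition}
\begin{proof}
Here $V$ is a section of $\Lambda^2E$, and $d=2\ell^2-\ell-1-z$, where $z=1$ if $p\mid\ell$ and $z=0$ otherwise. Let $V_\gamma$ be a largest eigenspace, with $\gamma=1$ if possible.

Suppose that $\gamma=1$ and that $g$ is not of type $a$ on $E$. Define $j\le\ell$ as follows.
\begin{itemize}
\item If $g$ is semisimple, let $2j$ be the number of long roots outside $\Phi_g$. Then $\delta=s+2j$.
\item If $g$ is unipotent and $p\ne2$, let $2\ell-2j$ be the number of odd Jordan blocks on $E$. Then $g-1$ has rank $\delta-2j$ on $\Lambda^2E$, so $\delta\le s+2j+2z$. Here $z=1$ forces $\ell\ge5$.
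\item If $g$ is unipotent and $p=2$, let $g$ have type $b_j$ or $c_j$. Then $\delta=j(2\ell-j+1)$.
\end{itemize}
If $j=0$, use Corollary~\ref{crit}(i). Otherwise Lemma~\ref{roots} applies with $j$ long roots and gives $s\ge j(2\ell-j-1)$. Corollary~\ref{crit}(iii) then follows from
\[(1-6/d)\,j(2\ell-j-1)>2j+1,\]
where the right side must be replaced by $2j+3$ in the second case if $z=1$. By concavity it suffices to check $j=1$ and $j=\ell$, where the inequality holds.

If $g$ has type $a_j$, then $\delta=j(2\ell-j)$ and $g-1$ has rank $\delta-j$ on $\Lambda^2E$. So $s\ge\delta-j-2$. Corollary~\ref{crit}(iii) holds for $j=2$ and $j=\ell$, and hence for all $j$.

If $\gamma=-1$, then $g$ has eigenvalues $\pm1$ on $E$ and $m=\delta\le\ell^2$. Thus $s\le d/2$ and $2s-4>\delta$.

If $\gamma\ne\pm1$, then $m\le\frac12\sum e_i^2\le c$. Also $m\le\ell(\ell-1)$. Equality would mean that $\Phi_g$ has no short roots, whence $c\le\ell+2<m$; so $m<\ell(\ell-1)$. Therefore $(1-6/d)m<2d-7-\dim G$. Since $\delta\le\dim G-m$, this gives Corollary~\ref{crit}(iii).
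\end{proof}

\begin{proposition}\label{adj}
Let $V$ be the composition factor of $\Lie(G)$ in Lemma~\ref{list}(ii). Suppose that $G\ne A_2$, and that $k\le4$ if $G=B_2$. Then $C_{\Sk_k(V)}=1$.
\end{proposition}
\begin{proof}
For $G=A_\ell$, the module is a section of $E\otimes E^*$. So $m\le\sum e_i^2=c+1$ and $s\ge\delta-2$, and Corollary~\ref{crit}(ii) applies. For $G=D_\ell$ with $p=2$, use Proposition~\ref{Cl} and Lemma~\ref{sub}. In all other cases one of the following holds:
\begin{enumerate}
\item[(1)] $s=\delta$;
\item[(2)] $g$ is a semisimple involution and $m=\delta\le\frac12(\dim G+\ell)$;
\item[(3)] $g$ is semisimple and its largest eigenspace has eigenvalue $\gamma\ne\pm1$, so $m\le\delta/2$;
\item[(4)] $g$ is unipotent, $G$ is exceptional and $p$ is bad; here $s\ge\delta-\ell-1$ by \cite{La}.
\end{enumerate}
Let $\ell\ge3$. In case (1) use Corollary~\ref{crit}(i). Corollary~\ref{crit}(iii) holds in case (2) because $3\delta<2d-4$, in case (3) because $\delta\le d-3$, and in case (4) because $\delta\ge2\ell+8$.

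Let $\ell=2$. If $g$ is regular in case (3), the roots with value $\gamma$ make obtuse angles with one another, so $m\le3$. For $G_2$, case (4) has $p=2$ and $m=8$ by \cite{La}. Thus $s\ge\delta-2$ throughout, and Corollary~\ref{crit}(ii) applies.

For $B_2$, either $s\ge\delta$, or $s\ge7$, or $g$ is an involution with $(s,\delta)=(4,6)$ and $\eta=0$. Use Corollary~\ref{bounds}(a) in the first two cases and \eqref{e2} in the third.
\end{proof}

\subsection{Individual modules}

\begin{proposition}\label{medium}
We have $C_{\Sk_k(V)}=1$ for $(A_7,\la_4)$, $(B_6,\la_6)$, $(B_7,\la_7)$, $(C_4,\la_3)$, $(D_8,\la_8)$; for $(C_4,\la_4)$ and $(G_2,2\la_1)$ with $p\ne2$; for $(D_4,\la_3+\la_4)$ with $p=2$; and for $(B_2,\la_1+\la_2)$ with $p=5$.
\end{proposition}
\begin{proof}
In each row below, the second column is the bound given by Lemma~\ref{roots} for a single root. If $\delta$ exceeds the third column, the lemma applies to a conjugate of the roots in the fourth, and gives the bound in the last.
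\[\begin{array}{ccccc}\hline
V&s\ge&\delta>&\text{roots}&s\ge\\ \hline
(A_7,\la_4)&20&26&\ve_1-\ve_2,\ \ve_3-\ve_4,\ \ve_5-\ve_6&32\\
(D_8,\la_8)&32&56&\ve_1\pm\ve_2&64\\
(C_4,\la_3),\ (C_4,\la_4)&13&16&2\ve_1,\ 2\ve_2&18\\
(C_2,\la_1+\la_2),\ p=5&5&6&2\ve_1,\ 2\ve_2&6\\ \hline
\end{array}\]
Corollary~\ref{crit}(iii) settles the first three rows. The last module is symplectic of dimension $12$, so Corollary~\ref{bounds}(a) gives $f_k\ge\frac32s>\delta$.

For $(B_6,\la_6)$, a root element $x_{\ve_1-\ve_2}(1)$ has $\delta=20$ and $s\ge16$. Its product with $x_{\ve_3-\ve_4}(1)$, and possibly $x_{\ve_5-\ve_6}(1)$, has $\delta\le36$ and $s\ge24$. For every other class, Lemma~\ref{roots} applies with a short root and gives $s\ge32$. By Corollary~\ref{crit}(iii) this leaves $\delta\ge60$.

Then either $g$ is semisimple and regular on some subsystem $B_2$, or $g$ has a Jordan block of size at least $5$ on $E$. In the latter case the closure of its class contains a regular unipotent element of $B_2$. Since $V$ restricts to $B_2$ as a sum of spin modules, $m\le d/4$ in both cases, which suffices.

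The three remaining modules are covered by Lemma~\ref{sub}, applied to $B_7<D_8$, $G_2<B_3$ and $D_4<C_4$.
\end{proof}

\begin{proposition}\label{freud}
Let $V$ be $(A_5,\la_3)$, $(B_5,\la_5)$, $(D_6,\la_6)$, $(E_7,\la_7)$ or $(F_4,\la_4)$, and let $k\ge3$. Then $C_{\Sk_k(V)}=1$.
\end{proposition}
\begin{proof}
The case $B_5$ follows from $D_6$ by Lemma~\ref{sub}. Evaluating $\varphi_3$ shows that $\varphi_3(s)>\delta$ in two situations: when $s\ge s_0$ and $\delta\le\delta_0$ for a pair listed below, and when the condition in the last column holds.
\[\begin{array}{cll}\hline
G&(s_0,\delta_0)&\\ \hline
A_5&&s\ge6,\ \delta\le2s,\ \delta\ne20\\
D_6&(8,18),(12,30)&s\ge16,\ \delta\le2s+7\\
E_7&(12,34),(20,52),(24,66),(28,70),(30,76),(32,84),(36,96)&s\ge37,\ \delta\le2s+26\\
F_4&(6,16),(9,22),(12,28),(16,36),(18,42),(22,48)&s\ge13,\ \delta\le2s+4\\ \hline
\end{array}\]
We claim that this covers every prime element, except those of $F_4$ with list $(d-12,6,6)$ and $\delta=30$. For these, Corollary~\ref{bounds}(b) gives $f_k\ge34$.

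For unipotent elements the claim is read off from the Jordan blocks in \cite{La}. For $D_6$ and $A_5$ one uses the restrictions $56=32+12+12$ and $32=20+6+6$. The exception is the class $A_2$ of $F_4$.

Let $g$ be semisimple, with $G=A_5$, $D_6$ or $E_7$. Embed $G$ in $H=E_6$, $E_7$ or $E_8$ respectively, and grade the roots of $H$ by the highest root $\theta$. Degree $0$ is $\Phi$, and degree $1$ is the set of weights of $V$. Let $\dim V_\gamma=m$, and let $\Omega$ be the proper subsystem of roots of $H$ trivial on $g\theta^\vee(\gamma^{-1})$. It has $|\Phi_g|$ roots of degree $0$ and $m$ roots of degree $1$.

If $\theta\in\Omega$, the roots of degree $1$ lie in the component containing $\theta$. For components $A_n$, $D_n$, $E_6$, $E_7$, the numbers of roots of degrees $1$ and $0$ are respectively
\[(2n-2,(n-1)(n-2)),\quad(4n-8,2+2(n-2)(n-3)),\quad(20,30),\quad(32,60).\]
Hence $|\Phi_g|\ge2m-10$.

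If $\theta\notin\Omega$, each component meeting degree $1$ has a cominuscule grading. The corresponding numbers are $(ab,a(a-1)+b(b-1))$ for $A_{a+b-1}$; $(2n-2,2(n-1)(n-2))$ or $(\binom n2,n(n-1))$ for $D_n$; $(16,40)$ for $E_6$; and $(27,72)$ for $E_7$. In each pair the second entry is at least twice the first, minus the rank, minus one. At most four components meet degree $1$, since at most four orthogonal roots have inner product $1$ with $\theta$. Hence $|\Phi_g|\ge2m-(\ell+1)-4$.

In both cases $c\ge2m-5$, which is the upper bound for $\delta$ in the last column. For $A_5$, Lemma~\ref{roots} gives $s\ge6$, and no class has dimension $20$. For $D_6$, the same pairs show that $m\ge17$ only for $\Omega=E_6$, where $(s,\delta)=(12,30)$. For $E_7$, they show that $m\ge20$ only if $\Omega$ has a component $E_6$, $E_7$, $D_7$, $D_8$ or $A_8$. Then $m$ is $20$, $21$, $24$, $27$, $28$ or $32$, and $\delta$ is at most $96$, $84$, $64$, $54$, $70$ or $66$ respectively. All these cases are covered.

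Finally let $g\in F_4$ be semisimple. The non-zero weights are the short roots. The involutions have $(s,\delta)=(12,28)$ or $(d-16,16)$, so assume that $g$ has odd order. If $V_1$ is a largest eigenspace, then either $\Phi_g=C_3$, which is the stated exception, or $\Phi_g$ has at most six short roots. In the latter case $s$ is even, $s\ge18$ and $\delta\le s+24$, which is covered.

Otherwise $m=\dim V_\gamma\le12$ for some $\gamma\ne\pm1$. Fix a weight $\mu$ of $V_\gamma$, and consider the other weights $\nu$ of $V_\gamma$. If $(\mu,\nu)\ge0$, then $\pm(\mu-\nu)\in\Phi_g$. The remaining $\nu$ make an angle $2\pi/3$ with $\mu$. If $\nu_0$ is one of them, then $\pm(\nu-\nu_0)$ are roots in $\Phi_g$ orthogonal to $\mu$, unless $\nu=\nu_0$ or $\nu=-\mu-\nu_0$. Thus $|\Phi_g|\ge2(m-3)$, and so $\delta\le2s+4$.
\end{proof}

In the next two proofs we tabulate the prime elements other than involutions. A semisimple one has a Levi subgroup as centralizer, which we record by its root system. Two composition factors of $V$ for this subgroup can share an eigenvalue only if no difference of their weights is a root. A unipotent one is recorded by its Jordan blocks on $E$, from which the blocks on $V$ are found by decomposing tensor products.

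\begin{proposition}\label{C3}
Let $G=C_3$. Then $C_{\Sk_k(V)}=1$ if $\la=\la_2$ and $3\le k\le5$; if $\la=\la_2$, $k=6$ and $p\ne3$; and if $\la=\la_3$, $k\ge3$ and $p\ne2$.
\end{proposition}
\begin{proof}
Each entry below bounds $m$, or dominates the list of $g$.
\[\begin{array}{llcccc}\hline
\Phi_g&\text{blocks on }E&c&\la_2,\ p\ne3&\la_2,\ p=3&\la_3\\ \hline
\emptyset&6&3&m\le2&m\le2&m\le2\\
A_1,\ C_1&4\,2&5&m\le4&m\le3&m\le3\\
A_1C_1&3^2,\ 4\,1^2&7&m\le5&(5,5,3)&(6,4,4)\\
A_2&2^3&9&(8,3,3)&(7,3,3)&(6,6,2)\\
C_2&2^21^2&11&(8,5,1)&(7,5,1)&(8,4,2)\\
&2\,1^4&15&(10,4)&(9,4)&(9,5)\\ \hline
\end{array}\]
Let $\la=\la_2$. For $p\ne3$ we have $\dim X\ge27$ and $\Sigma<6c+36$. For $p=3$ we have $\dim X\ge24$ and $\Sigma<6c+18$. So Corollary~\ref{bounds}(b) gives $f_k>\delta$ for the elements in the table.

The involutions have $(s,\delta)=(d-8,8)$ or $(6,12)$ if $p\ne2$, and $(4,6)$, $(6,8)$, $(6,10)$ or $(6,12)$ if $p=2$. We have $\eta=0$ if $p\ne2$, and also, by $(\dagger)$, if $\delta=12$. Now \eqref{e2} gives $f_k>\delta$.

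Let $\la=\la_3$, a symplectic module of dimension $14$. The involutions have $(s,\delta)=(4,8)$ or $(7,12)$. Thus every prime element has $\delta\le2s$ and $\Sigma<8c+28$. For $k\le6$, Corollary~\ref{bounds}(a) gives $f_k>2s$. For $k=7$ we have $x_i=d_i/2$ in \eqref{e1}, so $f_7\ge\frac18(196-\Sigma)>\delta$.
\end{proof}

\begin{proposition}\label{B4}
Let $G=B_4$, $\la=\la_4$ and $k\in\{4,5,6\}$. Then $f_k\ge\delta$. Equality is possible only for involutions, with $k=4$, or with $k=6$ and $\eta=1$. In particular $C_{\Sk_5(V)}=1$.
\end{proposition}
\begin{proof}
We have $\dim X=38,40,39$ respectively. The list of $g$ is dominated by an entry in the last column below, and for $c=12$ it equals one of them.
\[\begin{array}{llcl}\hline
\Phi_g&\text{blocks on }E&c&\text{list}\\ \hline
\emptyset&9&4&(2^8)\\
A_1,\ B_1&7\,1^2&6&(3^5,1),\ (4,2^6)\\
A_1^2,\ A_1B_1&5\,3\,1&8&(4^3,2^2)\\
A_2&5\,2^2,\ 4^21&10&(4^4),\ (6,3^3,1)\\
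B_2,\ A_2B_1&5\,1^4,\ 3^3&12&(4^4),\ (6,6,2,2),\ (6,6,4)\\
A_1B_2&3^21^3&14&(8,4,4)\\
A_3&3\,2^21^2&16&(8,6,2)\\
&2^41&20&(10,5,1)\\
B_3&3\,1^6&22&(8,8)\\
&2^21^5&24&(12,4)\\ \hline
\end{array}\]
Corollary~\ref{bounds}(b) gives $f_k>\delta$ whenever $\Sigma<6c+12$. This leaves only $(6,6,4)$, $(8,4,4)$ and $(12,4)$. For these, $\Sigma<6c+18$ settles $k=5,6$, and the term $(d-3k)^2/n$ settles $k=4$.

For $p=2$, the involutions $a_2$ and $a_4$ have $(s,\delta)=(4,12)$ and $(6,16)$, and \eqref{e2} gives $f_k>\delta$. All other involutions have $s=8$, and either $\delta\le18$, or $\delta=20$ and $\eta=0$. For $p=2$ the last assertion follows from $(\dagger)$, by restricting $V$ to $B_1^4$. For $k=4,5,6$, inequality \eqref{e2} bounds the integer $f_k$ below by $20,22,21$ if $\eta=0$, and by $18,19,18$ if $\eta=1$.
\end{proof}

\section{Quadruples with $k=1$}\label{S4}

For $p\ne2$, the next proof uses the Cartan subspaces of \cite[\S4.2]{GL}, in the manner of \cite[Prop.~4.1]{R}. For $p=2$, the use of orthogonal roots and of the map $y\mapsto y^{[2]}$ follows the treatment of the half-spin module in \cite{GG}.

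\begin{proposition}\label{cartan}
Let $V$ be $(A_7,\la_4)$ or $(D_8,\la_8)$, or let $p\ne2$ and let $V$ be $(C_4,\la_4)$ or $(SO_n,2\la_1)$ with $n\ge5$. Then $C_{\Sk_1(V)}=C_{\Gk_1(V)}$.
\end{proposition}
\begin{proof}
We shall find a subspace $\mathfrak c\le V$ of dimension $d-\dim G$, and a finite subgroup $M$ preserving it, with three properties.
\begin{itemize}
\item $Y=\Sk_1(\mathfrak c)$ is an irreducible hypersurface of $\Gk_1(\mathfrak c)$.
\item The transporter into $\Gk_1(\mathfrak c)$ equals $M$ on an open subset that meets $Y$.
\item $M$ has the same kernel on $Y$ as on $\Gk_1(\mathfrak c)$.
\end{itemize}
By Lemma~\ref{loc}, this kernel is then the generic stabilizer on both varieties.

Let $H$ be $E_7$, $E_8$, $E_6$ or $A_{n-1}$ respectively, and let $\mathfrak h$ be its Lie algebra modulo the centre.

If $p\ne2$, let $\theta$ be the Chevalley involution inverting a maximal torus $T_H$. Then $G$ is isogenous to $(H^\theta)^\circ$, and $V$ is the $(-1)$-eigenspace of $\theta$ on $\mathfrak h$. Take $\mathfrak c$ to be the image of $\Lie(T_H)$, and $M=N_G(T_H)$. The group $M$ is finite because $T_H^\theta$ is finite. The space $\mathfrak c$ is non-degenerate of dimension at least $3$, so $Y$ is irreducible and spans $\mathfrak c$. In particular $Y$ contains regular points. An element taking a regular point into $\mathfrak c$ normalizes $T_H$, so the three properties hold.

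If $p=2$, then $G$ is a subsystem subgroup of $H$, and $V$ is spanned by the root vectors for the roots of $H$ outside $\Phi$. Let $\gamma_i$ be one half of the $i$th row of the Sylvester Hadamard matrix of order $8$, omitting the constant row for $E_7$. These are $\ell$ orthogonal weights of $V$. Let $\mathfrak c$ consist of the vectors $y=\sum a_i(e_{\gamma_i}+e_{-\gamma_i})$. The quadratic form on $\mathfrak c$ is $(\sum a_i)^2$, so $Y$ is the hyperplane $\sum a_i=0$.

Now $y^{[2]}=\sum a_i^2h_{\gamma_i}$, and each root of $G$ takes on this element the value $\sum a_i^2$, summed over four of the indices. So $y^{[2]}$ is regular in $\Lie(G)$ for generic points of $Y$ and of $\Gk_1(\mathfrak c)$. Their transporters therefore lie in $N_G(T)$, and permute the $\pm\gamma_i$. If such an element sends $e_{\gamma_i}$ to $te_{\pm\gamma_j}$, it sends $e_{-\gamma_i}$ to $t^{-1}e_{\mp\gamma_j}$; hence $t=t^{-1}$ and $t=1$. Thus the transporter is the stabilizer $M$ of $\mathfrak c$ in $N_G(T)$. This is a finite group, acting on $\mathfrak c$ by permuting the $a_i$. A permutation acting as a scalar on $\sum a_i=0$ is trivial, which completes the proof.
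\end{proof}

\begin{proposition}\label{k1}
Suppose that $V$ is orthogonal, that $(G,\la,p,1)$ is $ts$-large, and that $C_{\Gk_1(V)}=1$. Then $C_{\Sk_1(V)}=1$.
\end{proposition}
\begin{proof}
Otherwise $G.\Sk_1(V_\gamma)$ is dense in $\Sk_1(V)$ for an eigenspace $V_\gamma$ of some prime element $g$. If $V_\gamma$ is not totally singular, the closure of $G.\Gk_1(V_\gamma)$ is irreducible and properly contains the quadric $\Sk_1(V)$. It is then all of $\Gk_1(V)$, contrary to hypothesis. So $V_\gamma$ is totally singular, and
\begin{equation}\label{e5}
d-1-\delta\le\dim V_\gamma\le d/2 .
\end{equation}
Thus $d\le2|\Phi|+2$. There is no such quadruple for $A_1$. By Lemma~\ref{list} and \cite[Tables 1.1--1.3]{GL}, the remaining candidates are
\[(B_8,\la_8),\ (C_5,\la_3),\ (C_4,\la_3),\ (B_3,2\la_3),\ (G_2,2\la_1),\ (B_7,\la_7),\ (D_4,\la_3+\la_4),\]
with $p=2$ for $C_5$, $C_4$ and $D_4$, together with the modules in Lemma~\ref{list}(v).

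For $B_8$, $C_5$ and the modules in (v), inequality \eqref{e5} forces $g$ to be regular. For $B_8$, restriction to $B_2$ gives $m\le64$. For $C_5$, the eigenvalues on $E$ are distinct, so even on $\Lambda^3E$ we have $m\le\frac13\binom{10}2=15$. In (v) we have $m\le2\ell$. Each of these contradicts \eqref{e5}.

For $C_4$ we have $d=48$. So \eqref{e5} shows that $g$ is semisimple, $c\le12$ and $\dim V_\gamma\ge c+11$. As $c\le12$, there is a totally singular $3$-space $U\le E$ on which $g$ has distinct eigenvalues. Expand $\Lambda^3E$ using $E=U\oplus U^*\oplus E_0$. Apart from $\Lambda^3U$ and its dual, each summand has a $3$-dimensional tensor factor with distinct eigenvalues. Since $\gamma\ne\gamma^{-1}$, we get $\dim V_\gamma\le54/3+1$, whence $c\le8$. But then $U$ can be chosen of dimension $4$, and the same argument gives $\dim V_\gamma\le56/4<c+11$.

The last four candidates are excluded by Lemma~\ref{sub}, applied to $B_3<D_4$, $G_2<B_3$, $B_7<D_8$ and $D_4<C_4$. The overgroups have finite generic stabilizers by Proposition~\ref{cartan} and the previous paragraph.
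\end{proof}

\section{Remaining quadruples}\label{S5}

\begin{proposition}\label{A2}
Let $G=A_2$ and $\la=\la_1+\la_2$, with $p\ne3$. Then $C_{\Sk_2(V)}=C_{\Sk_3(V)}=\Z_3$.
\end{proposition}
\begin{proof}
The case $k=2$ is established in the proof of \cite[Lemma 5.7]{R}.

A totally singular $3$-space lies in a unique member $W'$ of $\Sk_{4'}(V)$. By \cite[Prop.~5.10]{R}, a generic $W'$ has stabilizer conjugate to $T.\Z_3$. So we may take $W'=\langle h,e_{\beta_1},e_{\beta_2},e_{\beta_3}\rangle$, where $\sum\beta_i=0$ and $h$ is a singular vector in $\Lie(T)$. A permutation matrix of order $3$ cycles the $e_{\beta_i}$, and multiplies $h$ by a cube root of unity.

In the dual coordinates $x_0,\dots,x_3$, the adjoint torus acts freely on the hyperplanes of $W'$ with all $x_i\ne0$. Its orbits are the level sets of $x_1x_2x_3/x_0^3$, and these are preserved by $T.\Z_3$. Hence the stabilizer of such a hyperplane is a complement to $T$, and all such complements are conjugate.
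\end{proof}

\begin{proposition}\label{C32}
Let $G=C_3$ and $\la=\la_3$, with $p\ne2$. Then $C_{\Sk_2(V)}=\Z_2^4$.
\end{proposition}
\begin{proof}
The Chevalley involution $\theta$ of $H=F_4$ has centralizer $A_1C_3$ and $(-1)$-eigenspace $K^2\otimes V$. A tensor of rank two is singular exactly when the $2$-space of $V$ it defines is totally singular. The singular $1$-spaces of rank two thus form a principal $PGL_2$-bundle over $\Sk_2(V)$. It therefore suffices to find the generic stabilizer of $A_1C_3$ on $\Sk_1(K^2\otimes V)$.

As in Proposition~\ref{cartan}, this is the subgroup of $C_H(\theta)\cap N_H(T_H)$ acting by scalars on $\Lie(T_H)$, taken modulo the centre $\langle\theta\rangle$. Only $\pm1$ in the Weyl group act as scalars, and $\theta$ represents $-1$. So we obtain $T_H^\theta\cong\Z_2^4$.
\end{proof}

\subsection{The case $(B_5,\la_5,p,2)$}

Let $L=SL(P_1)\times SL(P_2)\times SL(P_3)$, where $\dim P_i=2$, and let $V_0=P_1\otimes P_2\otimes P_3$.

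\begin{lemma}\label{cube}
Let $p=2$. For $\pi=(\pi_1,\pi_2,\pi_3)\in(K^*)^3$ with $\pi_1=1$ and $\sum\pi_i=0$, there is $y_\pi\in\Sk_2(V_0)$ with stabilizer
\[L_{y_\pi}=\left\{\left(\begin{pmatrix}1&0\\t^2+\pi_it&1\end{pmatrix}\right)_{i=1,2,3}:t\in K\right\}\cong U_1 .\]
The orbits of the $y_\pi$ cover a dense open subset of $\Sk_2(V_0)$.
\end{lemma}
\begin{proof}
Identify $V_0$ with $K[a,b,c]/(a^2,b^2,c^2)$, where $P_1=\langle1,a\rangle$, $P_2=\langle 1,b\rangle$ and $P_3=\langle 1,c\rangle$. The bilinear form is the coefficient of $abc$ in the product. Put $\kappa=\pi_1\pi_2\pi_3$ and
\[w=\pi_1a+\pi_2b+\pi_3c,\qquad w'=(a+b+c)w+\kappa\,abc=\pi_1bc+\pi_2ac+\pi_3ab+\kappa\,abc .\]
Then $y_\pi=\langle w,w'\rangle$ is totally singular.

Contracting over $P_2\otimes P_3$ defines an equivariant map $\Lambda^2V_0\to S^2P_1$, which sends $w\wedge w'$ to $\pi_1\kappa a^2$. The other two factors behave in the same way. So an element $g$ taking $y_\pi$ to $y_{\pi'}$ fixes the lines $\langle a\rangle,\langle b\rangle,\langle c\rangle$. Up to a scalar, it therefore scales $a,b,c$ by some $t_1,t_2,t_3$, and then multiplies by $(1+x_1a)(1+x_2b)(1+x_3c)$.

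The lowest terms of $gw$ and $gw'$ show that $(\pi_it_i)$ and $(\pi_i/t_i)$ are both proportional to $\pi'$. Hence the $t_i$ are all equal, and $\pi'=\pi$. The degree-two part of the condition $gw\in y_\pi$ gives $x_i=r+t\pi_i$ for some $r,t\in K$. The degree-three part then gives $r=t^2$. Finally, $gw'\in y_\pi$ holds if and only if $t_i=1$.

So the transporter equals the stated group, and has dimension $1$. As $\dim L=\dim\Sk_2(V_0)=9$, Lemma~\ref{loc} applies.
\end{proof}

\begin{rem}
In \cite[Lemma 5.4]{R} this stabilizer is recorded as $U_1.\Z_2$, whereas the calculation above shows it to be connected. The component group plays no part in the existence statements that we quote from \cite{R}.
\end{rem}

\begin{proposition}\label{B5}
Let $G=B_5$ and $\la=\la_5$. If $p\ne2$, then $C_{\Sk_2(V)}=\Z_2^2$. If $p=2$, there is a semi-generic stabilizer $U_1$, but no generic stabilizer.
\end{proposition}
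\begin{proof}
View $G$ as the stabilizer in $H=D_6$ of a non-singular vector $v$ of the natural module $\bigoplus_{i=1}^3P_i\otimes R_i$, where $\dim R_i=2$. Put $A=\prod SL(R_i)$; its fixed space on $V$ is $V_0$. By the proof of \cite[Prop.~5.6]{R}, a generic $H$-orbit on $\Sk_2(V)$ meets $\Sk_2(V_0)$, and $H_y=AL_y$ for generic $y\in\Sk_2(V_0)$.

The stabilizers for $G$ are those for $H$ on pairs $(y,v)$. For generic $v$, each component $v_i\in P_i\otimes R_i$ is non-singular. So for each $l\in L_y$ there is a unique $h\in A$ such that $hl$ fixes $v$. The stabilizer of $(y,v)$ is therefore isomorphic to the image of $L_y$ in $\prod PGL(P_i)$, and it acts on the natural module as on $\bigoplus P_i\otimes P_i$. For $p\ne2$ this image is $\Z_2^2$, by \cite[Lemma 5.5]{R}.

For $p=2$ it is the group $U_1$ of Lemma~\ref{cube}. For its element $u(t)$ with $t\ne0$, the map $u(t)-1$ has rank $4$ on the natural module if $t\in\{\pi_1,\pi_2,\pi_3\}$, and rank $6$ otherwise. Every automorphism of the algebraic group $U_1$ is a scalar multiplication. So the conjugacy class of the stabilizer determines the set $\{\pi_1,\pi_2,\pi_3\}$ up to a scalar. Each class thus occurs for only finitely many $\pi$, and none is generic.
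\end{proof}

\subsection{The cases $(B_4,\la_4,p,4)$ and $(B_4,\la_4,p,6)$}

Here $G=B_4$ and $\la=\la_4$. By Proposition~\ref{B4} and Lemma~\ref{count}, the stabilizer of a generic point is a finite $2$-group in both cases.

\begin{proposition}\label{B44}
If $p\ne2$, then $C_{\Sk_4(V)}=\Z_2^4$.
\end{proposition}
\begin{proof}
Index an orthonormal basis of $E$ by the cells of a $3\times3$ grid. Identify the diagonal subgroup $\Delta\cong\Z_2^8$ of $SO(E)$ with the sets of cells of even size. Its preimage in the spin group is extraspecial and irreducible on $V$. Lifts of two sets commute exactly when the sets meet in an even number of cells.

Let $J\cong\Z_2^4$ be generated by the unions of two rows and the unions of two columns. Its non-trivial elements have size $4$ or $6$, and its preimage is $Q_8\circ Q_8$. Hence $\Delta=J\times J^\perp$ and $V=U\otimes M$. Here $U$ and $M$ are $4$-dimensional orthogonal spaces, on which $J$ and $J^\perp$ respectively act projectively and faithfully. The spaces $U\otimes v$, with $v\in M$ singular, form a quadric surface $Y\subseteq X^J$.

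The algebra $\Lie(G)$ has as a basis the Clifford products of two basis vectors. Such a product is proportional to a lift of a set of size two, so it acts on $V$ as some $A\otimes B$. The nine characters of $J$ on $E$ are distinct. So no such product is fixed by $J$, and those affording a given character of $J$ involve disjoint pairs of cells. They therefore commute and have a common factor $A$, while their factors $B$ represent distinct non-trivial elements of $J^\perp$.

These factors $B$, together with the identity, are linearly independent and simultaneously diagonalizable. They thus send a generic singular $v$ to independent vectors. It follows that $\Lie(G)$ embeds in $T_yX$ for generic $y\in Y$. Its image contains no non-zero $J$-fixed vector, so it meets $T_yY$ trivially. As $36+2=\dim X$, the set $G.Y$ is dense.

Thus for generic $y\in Y$ the stabilizer $S$ is a finite $2$-group containing $J$. The normalizer of $J$ in $SO(E)$ is the finite group $\Delta.(Sym(3)\wr\Z_2)$. It preserves $Y$, and $N_S(J)$ is its kernel on $Y$. Since $Sym(3)\wr\Z_2$ has no non-trivial normal $2$-subgroup, this kernel lies in $\Delta$. Since $J^\perp$ is faithful on $Y$, the kernel equals $J$. So $N_S(J)=J$, and hence $S=J$.
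\end{proof}

\begin{proposition}\label{B442}
If $p=2$, the action on $\Sk_4(V)$ has a semi-generic stabilizer $\Z_2^2$, but no generic stabilizer.
\end{proposition}
\begin{proof}
Regard $V$ as a half-spin module for $D_5>G$. Under $B_1D_3=SL(P)\times SL(U)$, where $\dim P=2$ and $\dim U=4$, we have $V=P\otimes(U\oplus U^*)$. The natural $D_5$-module becomes $(P\otimes P)\perp\Lambda^2U$. The standard $D_5$-equivariant symmetric map $\beta$ from $V\times V$ to this module is given by
\begin{gather*}
\beta(a\otimes u,a'\otimes u')=[a,a']\,u\wedge u',\qquad\beta(a\otimes\xi,a'\otimes\xi')=[a,a']\,\xi\wedge\xi',\\
\beta(a\otimes u,a'\otimes\xi)=\xi(u)\,a\otimes a'.
\end{gather*}
Here $u,u'\in U$ and $\xi,\xi'\in U^*$, the form on $P$ is $[\ ,\ ]$, and $\Lambda^2U^*$ is identified with $\Lambda^2U$.

Fix a basis $u_1,\dots,u_4$ of $U$. Let $Y$ be the $8$-dimensional family of totally singular spaces
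\[W=\langle w_1,\dots,w_4\rangle,\qquad w_i=a_i\otimes(u_i+c_iu_i^*),\]
where the $\langle a_i\rangle$ are distinct lines of $P$, each $c_i\in K^*$, and $\prod c_i\ne1$. For $\{i,j,h,l\}=\{1,2,3,4\}$ we have
\[\beta(w_i,w_i)=0,\qquad\beta(w_i,w_j)=[a_i,a_j](u_i\wedge u_j+c_ic_j\,u_h\wedge u_l).\]
Hence $\beta(W,W)$ spans $\Lambda^2U$, and the transporter of $W$ lies in $(SL(P)\times SL(U)).\Z_2$.

The only pure tensors in $W$ are the multiples of the $w_i$. So the transporter permutes the lines $\langle u_i\rangle$ and $\langle u_i^*\rangle$. It contains $SL(P)$ and the diagonal torus of $SL(U)$. Its dimension is therefore $6=36+8-38$, and Lemma~\ref{loc} applies.

Elements of the transporter that interchange $U$ and $U^*$ send $\prod c_i$ to a fixed multiple of its inverse. They do not fix a generic $W$. So an element of the stabilizer is a pair $(g_1,g_2)$, where $g_1$ permutes the $\langle a_i\rangle$ by some $\sigma$, and $g_2u_i=t_iu_{\sigma(i)}$. For a generic cross-ratio, $\sigma$ may be any element of the Klein four-group and nothing else, and $\sigma$ determines $g_1$. The remaining conditions $t_i^2=c_i/c_{\sigma(i)}$ have a unique solution, and it satisfies $\prod t_i=1$. Thus the stabilizer $S$ is $\Z_2^2$.

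The $8$-dimensional symplectic module for $G$ restricts to $S$ as $P^{(2)}\oplus\Lambda^2U$, where $P^{(2)}$ is the Frobenius twist of $P$. As $U$ is the regular $S$-module, $\Lambda^2U$ is a sum of three non-faithful $2$-dimensional modules. On the other hand $P^{(2)}$ is faithful and indecomposable. By the Krull--Schmidt theorem, conjugate stabilizers therefore have conjugate images in $GL(P^{(2)})$, and hence in $GL(P)$.

The image of $S$ acts on the affine line by translations $\{0,1,\mu,1+\mu\}$, for some $\mu$. All its regular orbits have cross-ratio $\mu^2/(1+\mu)^2$, up to the ordering of the points. So the conjugacy class of $S$ determines the cross-ratio of the $\langle a_i\rangle$ up to finitely many choices. No class is generic.
\end{proof}

\begin{proposition}\label{B46}
We have $C_{\Sk_6(V)}=\Z_2^2$ if $p\ne2$, and $C_{\Sk_6(V)}=\Z_2$ if $p=2$.
\end{proposition}
\begin{proof}
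Let $W$ be generic, with stabilizer the finite $2$-group $S$. The totally singular $8$-spaces containing $W$ form two projective lines, $\mathbb P'\subset\Sk_{8'}(V)$ and $\mathbb P''\subset\Sk_{8''}(V)$. The kernel of $S$ on either line is the stabilizer of a generic flag, $W<W'$ or $W<W''$.

By \cite[Props.~5.17, 5.18]{R} and their proofs, a generic $W''$ has stabilizer $A_1^3$, acting on it as $\la_1\otimes\la_1\otimes\la_1$. By \cite[Prop.~6.1.7]{GL}, the generic stabilizer of this group on $2$-spaces, and so on $6$-spaces, is $\Z_2^2$ if $p\ne2$ and $\Z_2$ if $p=2$. This is the kernel $S''$ of $S$ on $\mathbb P''$.

By \cite[Prop.~5.15]{R} and its proof, a generic $W'$ has stabilizer $A_2$ extended by a graph automorphism, and $W'$ has the composition factors of $\Lie(A_2)$. An involution of this group has a class of dimension at most $5$. Its eigenspaces on $W'$ have codimension at least $3$, so its fixed points on $\Gk_6(W')$ have codimension at least $6$. Thus the kernel of $S$ on $\mathbb P'$ contains no involution, and $S$ embeds in $PGL_2$.

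Every involution $g\in S$ has $\eta=1$, by Proposition~\ref{B4}. It induces on $W^\perp/W$ an element of $SO_4=SL_2\circ SL_2$. For $p\ne2$ this element has square $-1$, and for $p=2$ it has type $a$ or is trivial. In both cases it lies in one of the two factors. So $g$ is trivial on one of the two lines, and therefore $g\in S''$.

For $p\ne2$, a finite $2$-subgroup of $PGL_2$ with exactly three involutions is $\Z_2^2$. For $p=2$, every finite $2$-subgroup of $PGL_2$ is elementary abelian. Hence $S=S''$.
\end{proof}

\subsection{The case $(C_3,\la_2,3,6)$}

The subspace below is the analogue for $p=3$ of the one used in \cite[\S5.2]{R} for $k=7$.

\begin{proposition}\label{C36}
Let $G=C_3$ and $\la=\la_2$, with $p=3$. Then $G$ has a dense orbit on $\Sk_6(V)$, and $C_{\Sk_6(V)}=\Z_7.\Z_6$.
\end{proposition}
\begin{proof}
We work in $PSp_6$. Let $\zeta$ be a primitive seventh root of unity, and let $x\in T$ have $\ve_i(x)=\zeta^i$. Each $V_{\zeta^j}$ with $1\le j\le6$ has dimension $2$. The members of $X$ meeting each of these in a line form a variety $Y\cong(\mathbb P^1)^3$. On it $T$ acts through the characters
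\[2\ve_1+\ve_2+\ve_3,\qquad-\ve_1+2\ve_2-\ve_3,\qquad-\ve_1+\ve_2+2\ve_3 .\]
These span a sublattice of index $7$ in the root lattice. So $T$ has a dense orbit on $Y$, with stabilizer $\langle x\rangle$.

Take $W$ in this orbit, and let $S$ be its stabilizer in $PSp_6$. The centralizer of $x$ is $T$, and the normalizer of $\langle x\rangle$ is $T.\Z_6$, which preserves $Y$. Therefore $C_S(x)=\langle x\rangle$ and $N_S(\langle x\rangle)=\Z_7.\Z_6$.

The latter group is irreducible on $E$, so $S$ has no non-trivial normal unipotent subgroup. Suppose that a normal subgroup of $S$ lifts to a diagonalizable group on $E$. Then $x$ permutes its at most six weight spaces, and so fixes each of them. Hence that subgroup lies in $\langle x\rangle$.

A connected group having an automorphism with finitely many fixed points is soluble \cite[\S10]{St}. So $S^\circ$ is soluble, and by the previous paragraph it is trivial. As $\dim X=\dim G$, the orbit of $W$ is dense.

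The involutions with eigenvalues $\pm1$ on $E$ have $(s,\delta)=(5,8)$, so $f_6>\delta$ by \eqref{e2}. By Lemma~\ref{count}, every involution of $S$ therefore lifts to an element of order $4$ in $Sp_6$, and has trace $1$ on $V$. A Klein four-group in $S$ would then have non-degenerate isotypic components of dimensions $4,3,3,3$ on $V$. It could not fix a totally singular $6$-space.

Hence a Sylow $2$-subgroup of the preimage of $S$ in $Sp_6$ has a unique involution and is not generalized quaternion, so it is cyclic. Thus $S$ has a normal $2$-complement, and is soluble by the Feit--Thompson theorem. A minimal normal subgroup of $S$ is not a $3$-group. Nor has it order $2$, since it would then centralize $x$. So it lifts to a diagonalizable group, and equals $\langle x\rangle$. Therefore $S=\Z_7.\Z_6$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T2}]
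Let $k=1$. If $V$ is symplectic, then $\Sk_1(V)=\Gk_1(V)$, and the result is contained in \cite[Table 1.1]{GL}. If $V$ is orthogonal, that table shows that $C_{\Gk_1(V)}=1$ except for the modules of Proposition~\ref{cartan}. For these it supplies the groups in Table~\ref{main}, where $A_3=SO_6$. Proposition~\ref{k1} covers the others.

Let $k\ge2$. For $A_1$, every quadruple with $d\le5$ is $ts$-small, and Proposition~\ref{A1} covers the rest. For $\ell\ge2$, Lemma~\ref{list} and the results of Section~\ref{S3} give a trivial generic stabilizer apart from the modules in Lemma~\ref{list}(i) and the following cases.
\[\begin{array}{lll}\hline
(G,\la)&ts\text{-small}&ts\text{-large}\\ \hline
(A_2,\la_1+\la_2)&k=4,\text{ or }p=3&k=2,3\text{ with }p\ne3\\
(B_2,2\la_2)&k=5&\\
(C_3,\la_2)&k=2,7,\text{ or }(p,k)=(3,6)&\\
(C_3,\la_3),\ (B_5,\la_5)&&k=2\\
(B_4,\la_4)&k=2,3,7,8&k=4,6\\
(A_5,\la_3),\ (D_6,\la_6),\ (E_7,\la_7),\ (F_4,\la_4)&k=2&\\ \hline
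\end{array}\]
The cases in the last column are settled in Section~\ref{S5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $ts$-large quadruples the result follows from Theorem~\ref{T2}, which gives the two exceptions in (ii). The quadruple $(C_3,\la_2,3,6)$ has a generic stabilizer by Proposition~\ref{C36}. All other $ts$-small quadruples are treated in \cite[Thm.~1]{R}, which gives the four exceptions in (i), each with a semi-generic stabilizer.
\end{proof}

\end{document}
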